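\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\sP}{\mathsf P}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\epsilon}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Langevin equations on manifolds: Wasserstein contraction]
{Langevin equations on Riemannian manifolds:\\
Wasserstein contraction at the Bakry--\'Emery rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the kinetic Langevin equation with friction $\gamma$ and force $F$ on a complete Riemannian manifold of bounded sectional curvature. We prove that, for large $\gamma$, the Bakry--\'Emery condition $\Ric-\nabla F\geq K$ implies contraction in a $2$-Wasserstein distance on the tangent bundle at rate $(K-O(\gamma^{-1/2}))/\gamma$. The constant $K$ is optimal. No bound on the injectivity radius or on derivatives of the curvature is needed, and on a product manifold the estimate is uniform in the number of factors. The theorem applies to bounded forces, which need not be gradients, and to confining potentials. It provides a Riemannian version of the coupling method for kinetic equations, as asked for by Villani. On closed manifolds we also obtain a contraction estimate at every friction and, under the Bakry--\'Emery condition at large friction, uniform-in-time propagation of chaos.
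\end{abstract}
\maketitle

\section{Introduction}
The kinetic Langevin equation describes a particle subject to a force, friction and thermal noise. In $\R^n$, with a potential $V$, it reads
\begin{align}\label{eq:flat}
dx_t=v_t\,dt,\qquad dv_t=-\nabla V(x_t)\,dt-\gamma v_t\,dt+\sqrt{2\gamma}\,dB_t.
\end{align}
If two solutions are driven by the same Brownian motion $B$, their difference solves an ordinary differential equation. When $0<K\leq\nabla^2V\leq\Lambda$ and $\gamma\geq2\sqrt\Lambda$, this difference decays at rate at least $K/\gamma$. This coupling and its refinements give Wasserstein contraction, error bounds for sampling algorithms and uniform-in-time mean-field limits, without any knowledge of the invariant measure \cite{BGM,Bau,DRD,EGZ,GLM,Mon}.

On a Riemannian manifold the corresponding theory is well understood for the overdamped diffusion, with generator $\Delta+F$. That diffusion contracts Wasserstein distances at rate $K$ if and only if the Bakry--\'Emery condition $\Ric-\nabla F\geq K$ holds \cite{BE,Ken,vRS,Wang}. For the kinetic equation such a result has been missing. Villani's memoir \cite{Vil} lists among its open directions a Riemannian adaptation of the Euclidean coupling techniques. It also raises the case of unbounded manifolds with a confining potential, and the equilibration of the mean-field equation.

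The difficulty is that two nearby kinetic trajectories feel the full curvature operator $R(\cdot,v)v$. It is unbounded in $v$ and has no sign, and the Ricci tensor is only its Maxwellian average. In this paper we show that this average nevertheless determines the rate of contraction at large friction, from every initial condition and for all times.

\subsection{Langevin Equation on a Riemannian Manifold}
Let $F$ be a smooth vector field on a complete connected manifold $M$. We study the diffusion $z_t=(x_t,v_t)$ on $TM$ given by
\begin{align}\label{eq:langevin}
dx_t=v_t\,dt,\qquad Dv_t=(F(x_t)-\gamma v_t)\,dt+\sqrt{2\gamma}\,u_t\,dB_t,
\end{align}
where $D$ is the covariant differential and $u_t$ is an orthonormal frame, parallel along $x_t$. Its semigroup is denoted by $\sP_t$, so that $\mu\sP_t$ solves the kinetic Fokker--Planck equation with initial law $\mu$.

To include particle systems, we let $M=\prod_{i\in I}M_i$ be a finite Riemannian product with $\dim M_i\leq n$. A subscript $i$ denotes the component along $M_i$. A general manifold is the case $|I|=1$.

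\begin{assumption}\label{assump}
There are $\Lambda>0$ and $K\in\R$ such that:
\begin{enumerate}
\item The sectional curvatures of each $M_i$ lie in $[-\Lambda/n,\Lambda/n]$.
\item $\|\nabla_jF_i\|\leq\Lambda b_{ij}$, where $b$ is a constant symmetric matrix with nonnegative entries and row sums at most $1$.
\item $\Ric(X,X)-\ip{\nabla_XF}{X}\geq K|X|^2$ for all $X\in TM$.
\item One of the following holds.
\begin{enumerate}
\item $|F_i|^2\leq n\Lambda$ for all $i$. In this case put $U=0$.
\item $|I|=1$, $K>0$ and $F=-\nabla V$. In this case put $U=V-\min V$.
\end{enumerate}
\end{enumerate}
\end{assumption}
The minimum in case (b) exists by Lemma \ref{lem:geom}. On a closed manifold, every smooth $F$ satisfies (1), (2) and (4a) for some $\Lambda$.

\subsection{Convergence to Equilibrium: Established Results}
For gradient forces on manifolds, convergence to the Gibbs measure can be proved by hypocoercivity. Eberle and L\"orler \cite{EL} obtain rates of optimal order in $L^2$. Villani \cite{Vil} proves convergence in $L^2$ and in entropy on closed manifolds, and Baudoin and Tardif \cite{BT} treat velocities confined to the unit sphere. These results compare a solution with a known equilibrium. They do not give contraction between two arbitrary solutions.

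The closest coupling results are the following. Baudoin \cite{Bau} gives an abstract criterion for Wasserstein contraction in terms of an auxiliary metric, and finds such a metric for \eqref{eq:flat}. Kong and Tao \cite{KT} extend the reflection coupling of \cite{EGZ} to compact Lie groups. They use the global trivialization of the tangent bundle, and their rate depends on the dimension and the diameter. Mangoubi and Smith \cite{MS} prove contraction for the related geodesic walk under positive \emph{sectional} curvature.

Large friction is equivalent to small mass, and $x_{\gamma t}$ converges to the overdamped diffusion as $\gamma\to\infty$; see \cite{BHVW}. This suggests the rate $K/\gamma$ but does not imply contraction at any finite $\gamma$, because the approximation error does not shrink with the distance between the initial conditions.

\subsection{Summary of New Results}
We write the tangent vector of a curve $s\mapsto(x,v)$ in $TM$ as $\xi=(J,P)$, where $J=\partial_sx$ and $P=\gamma^{-1}D_sv$. Define
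\begin{align}\label{eq:g}
g_i(\xi)=|J_i+P_i|^2+|P_i|^2,\qquad g=\sum_ig_i,\qquad \eps=\frac{\sqrt\Lambda}{\gamma}.
\end{align}
In flat space, $g$ is the Euclidean metric in the coordinates $(x+v/\gamma,v/\gamma)$, familiar from \cite{DRD,EGZ}. For a continuous Riemannian metric $Q$ on $TM$, let $d_Q$ be its distance and $W_Q$ the associated $2$-Wasserstein distance.

Our main result, Theorem \ref{thm:main}, gives for $\eps\leq1/C$ a metric $Q\geq(1-C\sqrt\eps)g$ such that
\begin{align}\label{eq:main}
W_Q(\mu\sP_t,\nu\sP_t)\leq e^{-\lambda t}\,W_Q(\mu,\nu),\qquad \lambda=\frac{K-C\Lambda\sqrt\eps}{\gamma},
\end{align}
for all $t\geq0$ and all probability measures $\mu,\nu$ on $TM$. The ratio $Q/g$ tends to $1$ locally uniformly as $\gamma\to\infty$. Here and below, \emph{$C$ denotes constants that are absolute in case (a) and depend only on $\Lambda/K$ in case (b)}. In particular, the dimension enters only through $\Lambda$. If $K>0$, then $\lambda\geq K/(2\gamma)$ as soon as
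\begin{align}\label{eq:threshold}
\gamma\geq C(\Lambda/K)^2\sqrt\Lambda .
\end{align}

Corollary \ref{cor:converse} is a converse: contraction of the positions at rate $(K+o(1))/\gamma$ characterizes the Bakry--\'Emery condition. Theorem \ref{thm:all} gives a weaker estimate for every friction and every force on a closed manifold. Theorem \ref{thm:mf} applies \eqref{eq:main} to the Vlasov--Fokker--Planck equation.

\section{Outline of the Proof on a Symmetric Space}\label{sec:outline}
Suppose for the moment that $\nabla R=0$, $F=0$ and $\Lambda=1$, and use the time $\tau=\gamma t$. In the frame $u$, the tensor $R$ is constant and $v$ is an Ornstein--Uhlenbeck process. If the noise is carried by parallel transport to an infinitesimally close trajectory, the separation obeys the damped Jacobi equation
\begin{align*}
\ddot J+\dot J+\eps^2R(J,v)v=0.
\end{align*}
With $P=\dot J$ and $Y=J+P$, this gives
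\begin{align*}
\dot g=-2\eps^2\ip{R(Y,v)v}{Y}-2|P|^2+2\eps^2\ip{R(P,v)v}{P}.
\end{align*}
Write $R(\cdot,v)v=\Ric+S$. The matrix $S$ is linear in $v\otimes v-\mathrm{Id}$, so It\^o's formula gives $2S\,d\tau=-dS+d(\text{martingale})$. Removing quadratic terms in the velocity in this way is how the noise-induced drift is computed in the small-mass limit; see \cite{HMVW} and \cite[Section 3.1]{BW}. Since $\dot Y=O(\eps^2)$, the corrected form $g-\eps^2\ip{SY}{Y}$ has drift at most
\begin{align*}
\big(-2\eps^2K+O(\eps^4(1+|v|^4))\big)\,g .
\end{align*}
This is the desired rate. Three further steps are needed for a proof.
\begin{enumerate}
\item The coupling must be constructed without meeting the cut locus. We do this infinitesimally, by rotating the Brownian motion (Section \ref{sec:variation}).
\item In general $S$ depends on the position, and $dS$ contains $\nabla R$, which we do not control. We replace $S/2$ by a time integral of $\E S$, and estimate it by an approximate Gaussian integration by parts that never differentiates $R$ (Section \ref{sec:averaging}).
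\item At high energy the corrected form is not positive and the error is not small. We repair this with weights, spread over the factors so that the estimate is uniform in $|I|$ (Sections \ref{sec:weights} and \ref{sec:proof}).
\end{enumerate}

\section{Contraction at Large Friction}
Multiply the metric by $\Lambda$, divide $v$ by $\sqrt\Lambda$ and $F$ by $\Lambda$, and use the time $\tau=\gamma t$. This preserves $|v|$, $U$ and $(J,P)$, and replaces $(\Lambda,K)$ by $(1,K/\Lambda)$. Theorems and corollaries are stated in the original units. \emph{Lemmas and proofs use the rescaled units}, and there $\sP_\tau$ denotes the rescaled semigroup. The bounds on $R$, $\nabla F$ and $\nabla U$ that we need are collected in Lemma \ref{lem:geom}; by that lemma we may assume $|K|\leq2$. We write $\|\cdot\|_p$ for the norm in $L^p(\mathbb P)$.

\subsection{Variation of the Trajectories}\label{sec:variation}
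In this subsection $\eps>0$ is arbitrary. Let $u=(u_i)$ be a product of orthonormal frames over $x$. We read all tensors in this frame, so that $v\in\R^{\dim M}$. Equation \eqref{eq:langevin} becomes the case $\beta=B$ of
\begin{align}\label{eq:frame}
\dot x=\eps uv,\qquad D_\tau u=0,\qquad v_\tau=v_0+\int_0^\tau(\eps F-v)\,dr+\sqrt2\,\beta_\tau .
\end{align}
The generator is $\cL=\Delta_v-v\cdot\nabla_v+\eps(H_v+F\cdot\nabla_v)$, where $H_v$ is the horizontal derivative in the direction $v$.

For a continuous path $\beta$, \eqref{eq:frame} is an ordinary differential equation for $(u,v-\sqrt2\beta)$. Since $|F|$ is Lipschitz, Gronwall's inequality gives
\begin{align}\label{eq:crude}
|v|+|F|\leq c(1+\|\beta\|_\infty)
\end{align}
on a bounded time interval. In this section, $c$ may depend on all the data, locally uniformly in time and in the initial condition. By completeness the solution is global, and it is $C^1$ in $(u_0,v_0,\beta)$.

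Let these data depend on a parameter $s$, with $D_su_0=0$. Put $J=u^{-1}\partial_sx$, $\Omega=u^{-1}D_su$, $v'=\partial_sv$ and $\beta'=\partial_s\beta$. The matrix $\Omega$ is skew-symmetric. Commuting covariant derivatives gives
\begin{align}\label{eq:var}
\begin{split}
&\dot J=\eps(v'+\Omega v),\qquad \dot\Omega=\eps R(v,J),\qquad\Omega_0=0,\\
&dv'=(\eps\nabla_JF-\eps\Omega F-v')\,d\tau+\sqrt2\,d\beta'.
\end{split}
\end{align}
Since $D_s(uv)=u(v'+\Omega v)$, the tangent vector in $TM$ is $(J,P)$ with $P=\dot J$. By \eqref{eq:crude} and Gronwall's inequality,
\begin{align}\label{eq:crude2}
|J|+\|\Omega\|+|v'|\leq c\,e^{c\|\beta\|_\infty}\big(|J_0|+|v_0'|+\|\beta'\|_\infty\big).
\end{align}

Now let $\beta=B$. Call a process $J$ \emph{admissible} if it is adapted with $C^2$ paths, $\xi=(J_0,\dot J_0)$ is deterministic, and $\sup(|J|+|\dot J|+|\ddot J|)$ over bounded intervals has all moments. For such $J$, define $\Omega$ and $v'$ by the first line of \eqref{eq:var}, and define $k$ by
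\begin{align}\label{eq:jacobi}
\ddot J+\dot J+\eps^2AJ=\sqrt2\,\eps k,\qquad AJ=R(J,v)v-\nabla_JF .
\end{align}
The product rule, applied to $v'=\dot J/\eps-\Omega v$, shows that the second line of \eqref{eq:var} holds with
\begin{align}\label{eq:beta}
d\beta'=k\,d\tau-\Omega\,dB.
\end{align}
By uniqueness for \eqref{eq:var}, $(J,\Omega,v')$ is therefore the variation produced by $\xi$ and \eqref{eq:beta}. Rotations of the noise of this kind go back to Bismut \cite{Bis} and Driver \cite{Dri}. The next lemma is a form of the integration by parts formula for the kinetic diffusion; compare Bismut and Lebeau \cite{BL} and, in flat space, Guillin and Wang \cite{GW}.

\begin{lemma}\label{lem:ibp}
Let $J$ be admissible. Let $f(u,v)$ be $C^1$ and vanish for $u$ outside a compact set, with $f$ and $df$ of polynomial growth in $v$. Then
\begin{align*}
\E\big[df(J_\tau,\Omega_\tau,v'_\tau)\big]=d(\sP_\tau f)(\xi)+\E\Big[f(u_\tau,v_\tau)\int_0^\tau\ip{k}{dB}\Big].
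\end{align*}
\end{lemma}
\begin{proof}
Fix the initial condition and let $\Phi(\beta)=f(u_\tau,v_\tau)$. By \eqref{eq:crude} and \eqref{eq:crude2}, $|\Phi|+\|d\Phi\|\leq ce^{c\|\beta\|_\infty}$. First let $k$ and $\Omega$ be any bounded adapted processes, with $\Omega$ skew-symmetric. By the theorems of Girsanov and L\'evy, $\int e^{-s\Omega}(dB+sk\,dr)$ is a Brownian motion under the measure with density $\exp(-s\int\ip{k}{dB}-\frac{s^2}{2}\int|k|^2dr)$. Differentiating the expectation of $\Phi$ at $s=0$ gives
\begin{align*}
\E[d\Phi(B)\beta']=\E\Big[\Phi(B)\int_0^\tau\ip{k}{dB}\Big],
\end{align*}
with $\beta'$ as in \eqref{eq:beta}. By Doob's inequality both sides are continuous in $(k,\Omega)\in L^2(\mathbb P\otimes dr)$, so the identity extends to the processes in the lemma. It remains to add the derivative in the initial condition, which commutes with $\E$ by \eqref{eq:crude2}.
\end{proof}

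\subsection{Averaging the Curvature}\label{sec:averaging}
For the rest of this section, $\eps\leq1/4$. For each factor define
\begin{align*}
a_i=1+\frac{|v_i|^2}{n},\qquad y_i=\eps^2a_i,\qquad m_i=a_i+\frac Un,\qquad h_i=1+y_i+\frac Un .
\end{align*}
In this subsection and the next, $i$ is fixed and we omit it from these four functions. In both cases (a) and (b),
\begin{align}\label{eq:rel}
\eps^2\leq y\leq\eps^2m\leq h\leq2m,\qquad |F_i|^2\leq2nh .
\end{align}
The fluctuating part of the curvature is the symmetric matrix
\begin{align*}
S_i(u,v)=R_i(\cdot,v_i)v_i-\Ric_i,\qquad \|S_i\|\leq a.
\end{align*}

\begin{lemma}\label{lem:stein}
For $0<\tau\leq1/\eps$,
\begin{align*}
\|\sP_\tau S_i\|\leq2e^{-2\tau}a+Ch\qquad\text{and}\qquad\|\sP_\tau S_i\|\leq Cm\sqrt{h/\tau}.
\end{align*}
\end{lemma}
\begin{proof}
In this proof $a,m,h$ are evaluated at the initial condition. Variation of constants gives
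\begin{align}\label{eq:duhamel}
v_{i,\tau}=e^{-\tau}v_{i,0}+\eps\int_0^\tau e^{r-\tau}F_i\,dr+\sqrt2\int_0^\tau e^{r-\tau}dB_i .
\end{align}
Let $F_*=\sup_{\tau\leq1/\eps}\|F_i(u_\tau)\|_4$, which is finite by \eqref{eq:crude}. Then $\|v_{i,\tau}\|_4\leq e^{-\tau}|v_{i,0}|+\eps F_*+2\sqrt n$. In case (a), $F_*\leq\sqrt n$. In case (b), $|F(u_\tau)|\leq|F(u_0)|+\eps\int_0^\tau|v|\,dr$, so that
\begin{align*}
F_*\leq\sqrt{2nh}+\eps|v_0|+\eps F_*+2\sqrt n .
\end{align*}
In both cases we conclude that
\begin{align}\label{eq:moments}
F_*\leq C\sqrt{nh},\qquad \|v_{i,\tau}\|_4\leq e^{-\tau}|v_{i,0}|+C\sqrt{nh}\leq C\sqrt{nm}.
\end{align}
This proves the first bound, and also the second when $\tau\leq1$.

Let $1\leq\tau\leq1/\eps$. Fix a unit vector $\eta$ in the $i$th block and put $N(u)=R_i(\cdot,\eta)\eta$. Then $\|N\|\leq1/n$ and
\begin{align}\label{eq:SN}
\ip{S_i\eta}{\eta}=\ip{Nv_i}{v_i}-\tr N .
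\end{align}
We shall vary the final velocity while keeping the initial state and the final position fixed. Choose a smooth $\zeta:[0,1]\to[0,1]$ that vanishes near $0$ and equals $1$ on $[1/2,1]$, and put $j(r)=\zeta(r/\tau)(e^{r-\tau}-1)$. Then $|j|\leq1$ and
\begin{align*}
j(0)=j'(0)=j(\tau)=0,\qquad j'(\tau)=1,\qquad |j''+j'-2e^{r-\tau}|\leq C/\tau .
\end{align*}
For each basis vector $e_\alpha$ of the $i$th block, take $J^\alpha=\eps je_\alpha$. The associated processes satisfy
\begin{align*}
\sqrt2\,k^\alpha=(j''+j')e_\alpha+\eps^2jAe_\alpha,\qquad \|\Omega^\alpha_\tau\|\leq\frac{2\eps^2}{n}\int_0^\tau|v_i|\,dr,
\end{align*}
and at time $\tau$ we have $J^\alpha=0$ and $v'=e_\alpha-\Omega^\alpha v$. The matrix $\Omega^\alpha$ acts only on the $i$th block.

Apply Lemma \ref{lem:ibp} to $f^\alpha=\ip{N(u)v_i}{e_\alpha}$, multiplied by a cutoff in $x$. Since $J^\alpha_\tau=0$, neither the cutoff nor $R$ is differentiated in $x$, and the cutoff can be removed by dominated convergence. The rotation of the frame changes $N$ at a rate at most $C\|\Omega^\alpha_\tau\|/n$. Hence the variation of $f^\alpha$ differs from $\ip{Ne_\alpha}{e_\alpha}$ by at most $C\|\Omega^\alpha_\tau\||v_{i,\tau}|/n$. Summing over $\alpha$ and using \eqref{eq:moments}, we obtain
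\begin{align}\label{eq:stein}
\big|\E\tr N(u_\tau)-\E\ip{N(u_\tau)v_{i,\tau}}{X}\big|\leq C\eps^2\tau m,\qquad X=\sum_\alpha e_\alpha\int_0^\tau\ip{k^\alpha}{dB}.
\end{align}
The leading part of $X$ is the stochastic integral in \eqref{eq:duhamel}. Since $|Ae_\alpha|\leq1+|v_i|^2/n$, the It\^o isometry and \eqref{eq:moments} give
\begin{align*}
\|X-v_{i,\tau}\|_2\leq C\sqrt n\,\Big(e^{-\tau}\sqrt m+\eps\sqrt h+\tau^{-1/2}+\eps^2\sqrt\tau\,m\Big)\leq C\sqrt{nmh/\tau}.
\end{align*}
In the last step we used $\eps\leq1/\tau$ and $\eps\sqrt m\leq\sqrt h$. Finally, $\|Nv_{i,\tau}\|_2\leq C\sqrt{m/n}$ and $\eps^2\tau\leq\tau^{-1/2}$. The second bound now follows from \eqref{eq:SN}, \eqref{eq:stein} and the Cauchy--Schwarz inequality.
\end{proof}

We use a finite-horizon corrector, as in the perturbed test function method of Kurtz \cite{Kur}. With $T=1/\eps$, put
\begin{align*}
\chi_i=\int_0^T\Big(1-\frac rT\Big)\sP_rS_i\,dr,\qquad \bar S_i=\frac1T\int_0^T\sP_rS_i\,dr .
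\end{align*}

\begin{lemma}\label{lem:chi}
The matrices $\chi_i$ and $\bar S_i$ define continuous tensors over $TM$, and
\begin{align*}
\eps^2\|\chi_i\|\leq y+C\eps h,\qquad\|\bar S_i\|\leq C\sqrt\eps\,mh .
\end{align*}
Moreover, $\chi_i(u_\tau,v_\tau)-\int_0^\tau(\bar S_i-S_i)(u_r,v_r)\,dr$ is a continuous martingale.
\end{lemma}
\begin{proof}
Continuity follows from \eqref{eq:crude} and dominated convergence. Equivariance under a change of frame follows from the rotation invariance of $B$. The bounds are obtained by integrating those of Lemma \ref{lem:stein}. For $\sigma\geq0$, the Markov property shows that
\begin{align*}
\int_0^\sigma\sP_rS_i(u_\tau,v_\tau)\,dr-\int_0^\tau(\sP_\sigma S_i-S_i)(u_r,v_r)\,dr
\end{align*}
is a martingale in $\tau$. Averaging over $\sigma\in[0,T]$ gives the last assertion.
\end{proof}

\subsection{Weights for Large Velocities and Forces}\label{sec:weights}
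We shall weight the metric by a Lyapunov function, an idea used by Hairer and Mattingly \cite{HM}. To preserve the sharp rate, the weight must be small at typical energies. For a constant $C_2\geq1$, define
\begin{align*}
\psi=\frac{U+\eps\ip{\nabla U}{v}}{8n}+40y,\qquad \phi=\eps^{-1}y^2e^{20y}+C_2\sqrt\eps\,e^\psi .
\end{align*}
Since $|\nabla U|^2\leq2U$, we have $\eps|\ip{\nabla U}{v}|\leq U/2+ny$. Therefore
\begin{align}\label{eq:psi}
\frac{U}{16n}+39y\leq\psi\leq\frac{3U}{16n}+41y,\qquad h^2e^{20y}\leq Ce^\psi .
\end{align}

\begin{lemma}\label{lem:weight}
Given $C_1>0$, one can choose $C_2$ and $C$, depending also on $C_1$, such that for $\eps\leq1/C$,
\begin{gather}
\cL\phi+20y\phi+C_1(y^2+\eps^{5/2}mh)\leq C\eps^{5/2},\label{eq:lyap}\\
\cL e^{2\psi}\leq C,\qquad \phi\leq C\sqrt\eps\,\exp\Big(\frac{2U+|v_i|^2}{8n}\Big).\label{eq:lyap2}
\end{gather}
\end{lemma}
\begin{proof}
A direct computation and \eqref{eq:rel} give
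\begin{align}\label{eq:Ly}
\cL y\leq\frac{\eps^2}{n}\big(2n-|v_i|^2+\eps^2|F_i|^2\big)\leq-y+3\eps^2+2\eps^4h,\qquad|\nabla_vy|^2\leq4\eps^2y .
\end{align}
In case (b), and trivially in case (a),
\begin{align*}
\cL\big(U+\eps\ip{\nabla U}{v}\big)=\eps^2\big(\nabla^2U(v,v)-|\nabla U|^2\big)\leq ny-\eps^2|\nabla U|^2 .
\end{align*}
Also $2|\nabla_v\psi|^2\leq\eps^2|\nabla U|^2/(16n)+C\eps^2y$. By Lemma \ref{lem:geom}, $|\nabla U|^2\geq\theta U-16n$, where $\theta=1$ in case (a) and $\theta=\min(1,K^2)$ in case (b). For small $\eps$ it follows that
\begin{align*}
\cL\psi+2|\nabla_v\psi|^2&\leq-39y-\frac{\eps^2}{16n}|\nabla U|^2+120\eps^2+C\eps^4m\\
&\leq-20y+\eps^2\Big(121-\frac{\theta m}{32}\Big).
\end{align*}
On the set where $\theta m/64\leq121$ we have $\psi\leq C$. Thus $\cL e^{2\psi}\leq C$ and
\begin{align}\label{eq:Lpsi}
\cL e^\psi\leq-20ye^\psi-\frac{\theta}{64}\eps^2me^\psi+C\eps^2 .
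\end{align}
Next, let $f(y)=\eps^{-1}y^2e^{20y}$. Then $yf'=(2+20y)f$, $f'\leq C\eps^{-1}yhe^{20y}$ and $f''\leq C\eps^{-1}h^2e^{20y}$. By \eqref{eq:Ly} and \eqref{eq:psi},
\begin{align}\label{eq:Lf}
\cL f(y)\leq-(2+20y)f+C\eps yh^2e^{20y}\leq-20yf-\frac{2y^2}{\eps}+C\eps^3me^\psi .
\end{align}
The constants so far do not depend on $C_2$. Add $C_2\sqrt\eps$ times \eqref{eq:Lpsi} to \eqref{eq:Lf}. Since $h\leq Ce^\psi$, we obtain \eqref{eq:lyap} by taking $C_2$ large and $\eps\leq2/C_1$. The bound on $\phi$ follows from \eqref{eq:psi} and $f(y)=\eps^3a^2e^{20\eps^2a}$.
\end{proof}

\subsection{The Metric and the Contraction Proof}\label{sec:proof}
Let $G=\sum_{l\geq0}2^{-l}b^l$. This matrix is symmetric and has row sums at most $2$. Entry by entry, it satisfies $G\geq\mathrm{Id}$ and $b\leq Gb\leq2G$. Define
\begin{align*}
w_j=\sum_iG_{ij}\exp\Big(\frac{2U+|v_i|^2}{8n}\Big).
\end{align*}

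\begin{theorem}\label{thm:main}
Let Assumption \ref{assump} hold. There is a constant $C$, absolute in case (a) and depending only on $\Lambda/K$ in case (b), with the following property. If $\eps=\sqrt\Lambda/\gamma\leq1/C$, then there is a continuous Riemannian metric $Q$ on $TM$ such that
\begin{align}\label{eq:compare}
(1-C\sqrt\eps)\,g\leq Q\leq\sum_j(1+C\sqrt\eps\,w_j)\,g_j
\end{align}
and, for all probability measures $\mu,\nu$ on $TM$ and all $t\geq0$,
\begin{align*}
W_Q(\mu\sP_t,\nu\sP_t)\leq e^{-\lambda t}W_Q(\mu,\nu),\qquad\lambda=\frac{K-C\Lambda\sqrt\eps}{\gamma}.
\end{align*}
\end{theorem}
\begin{proof}
\emph{Step 1: the metric.} With $Y=J+P$ and $\bar g_i=\sum_jG_{ij}g_j$, put
\begin{align*}
\tilde Q=g+\sum_i\phi_i\bar g_i,\qquad Q=\tilde Q-2\eps^2\sum_i\ip{\chi_iY_i}{Y_i}.
\end{align*}
The constant $C_1$ that determines $\phi_i$ is specified in Step 2. We have $2y_i\leq\sqrt\eps(1+y_i^2/\eps)$ and $\sqrt\eps\,h_i\leq C\phi_i$. Lemma \ref{lem:chi} therefore gives
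\begin{align}\label{eq:QQ}
|Q-\tilde Q|\leq C\sqrt\eps\sum_i(1+\phi_i)g_i\leq C\sqrt\eps\,\tilde Q .
\end{align}
Together with \eqref{eq:lyap2}, this proves \eqref{eq:compare}.

\emph{Step 2: decay of damped Jacobi fields.} Let $J$ solve \eqref{eq:jacobi} with $k=0$, and let $\xi_\tau=(J_\tau,\dot J_\tau)$. We claim that
\begin{align}\label{eq:decay}
\E\,Q(\xi_\tau)\leq e^{-2\kappa\tau}Q(\xi_0),\qquad\kappa=\eps^2(K-C\sqrt\eps).
\end{align}
Here $\dot Y=-\eps^2AJ$ and $\dot P=-P-\eps^2AJ$. Since $\xi_\tau$ has finite variation, no covariation terms arise when we differentiate the three parts of $Q(\xi_\tau)$.

For the first part,
\begin{align*}
\dot g=-2|P|^2-2\eps^2\ip{AY}{Y}+2\eps^2\ip{AP}{P}+2\eps^2\big(\ip{AP}{Y}-\ip{AY}{P}\big).
\end{align*}
Assumption \ref{assump}(3) gives $\ip{AY}{Y}\geq K|Y|^2+\sum_i\ip{S_iY_i}{Y_i}$. The third term is at most $\sum_i2y_i|P_i|^2\leq\sum_i(1+y_i^2)|P_i|^2$. The curvature cancels in the last term, which is at most $4\eps^2|P||Y|\leq\frac12|P|^2+8\eps^4|Y|^2$. As $2\eps^2K\leq\frac12$, we obtain
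\begin{align}\label{eq:d1}
\dot g\leq-2\eps^2Kg-2\eps^2\sum_i\ip{S_iY_i}{Y_i}+8\sum_iy_i^2g_i .
\end{align}

For the other two parts we use $|Y_i\pm P_i|\leq\sqrt{2g_i}$, which gives
\begin{align}\label{eq:AJ}
\eps^2\sqrt{2g_i}\,|(AJ)_i|\leq2y_ig_i+\eps^2\sum_jb_{ij}g_j\leq4y_i\bar g_i .
\end{align}
By Lemma \ref{lem:chi}, \eqref{eq:AJ} and \eqref{eq:rel}, the drift of $-2\eps^2\ip{\chi_iY_i}{Y_i}$ is
\begin{align}\label{eq:d2}
\begin{split}
&2\eps^2\ip{(S_i-\bar S_i)Y_i}{Y_i}+4\eps^4\ip{\chi_iY_i}{(AJ)_i}\\
&\qquad\leq2\eps^2\ip{S_iY_i}{Y_i}+C(y_i^2+\eps^{5/2}m_ih_i)\,\bar g_i .
\end{split}
\end{align}
The terms containing $S_i$ cancel between \eqref{eq:d1} and \eqref{eq:d2}. The remaining errors are at most $C_1\sum_i(y_i^2+\eps^{5/2}m_ih_i)\bar g_i$, where $C_1$ does not involve the weights. This is the constant we use in Lemma \ref{lem:weight}.

By \eqref{eq:AJ}, $\dot g_j\leq4y_jg_j+2\eps^2\sum_lb_{jl}g_l$. Hence $\dot{\bar g}_i\leq4\sum_jG_{ij}y_jg_j+4\eps^2\bar g_i$. We also have
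\begin{align*}
\phi_iy_j\leq\phi_iy_i+\phi_jy_j .
\end{align*}
Indeed, in case (a) each $\phi_i$ is the same increasing function of $y_i$, and in case (b) $i=j$. Summing, and using the properties of $G$, we get
\begin{align}\label{eq:d3}
\sum_i\phi_i\dot{\bar g}_i\leq4\sum_i\phi_iy_i\bar g_i+8\sum_j\phi_jy_jg_j+4\eps^2\sum_i\phi_i\bar g_i\leq16\sum_iy_i\phi_i\bar g_i .
\end{align}

By \eqref{eq:d1}, \eqref{eq:d2}, \eqref{eq:d3} and \eqref{eq:lyap}, the drift of $Q(\xi_\tau)$ is at most
\begin{align*}
&-2\eps^2Kg+\sum_i\Big(\cL\phi_i+16y_i\phi_i+C_1(y_i^2+\eps^{5/2}m_ih_i)\Big)\bar g_i\\
&\qquad\leq-2\eps^2Kg-4\eps^2\sum_i\phi_i\bar g_i+C\eps^{5/2}g\;\leq\;(-2\eps^2K+C\eps^{5/2})\,\tilde Q .
\end{align*}
We used $y_i\geq\eps^2$, $\sum_i\bar g_i\leq2g$ and $K\leq2$. By \eqref{eq:QQ} the drift is at most $-2\kappa Q$. So $e^{2\kappa\tau}Q(\xi_\tau)$ is a nonnegative local supermartingale, and \eqref{eq:decay} follows.

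\emph{Step 3: the coupling.} We couple along a curve of initial conditions, as is done for elliptic diffusions in \cite{ACT}. Let $s\mapsto z^s$ be a $C^1$ curve in $TM$, with a parallel frame along its projection. Along the solution started at $z^0$, let $J$ be as in Step 2, with $\xi_0=\partial_sz^s|_{s=0}$. By \eqref{eq:crude}, $\|A\|\leq L^2$ with $L=c(1+\|B\|_\infty)$. Gronwall's inequality for $L|J|+|\dot J|$ bounds this quantity by $ce^{cL}$, so $J$ is admissible.

Let $\Omega$ be the associated rotation and put $B^s=\int e^{-s\Omega}dB$. Each $B^s$ is a Brownian motion. By the Burkholder--Davis--Gundy inequality and Kolmogorov's criterion, $s\mapsto B^s$ has a $C^1$ version with values in $C[0,\tau]$, and its derivative is bounded in every $L^p$. Let $z^s_\tau$ be the solution started at $z^s$ and driven by $B^s$. It has law $\delta_{z^s}\sP_\tau$ and is $C^1$ in $s$. By \eqref{eq:beta}, its derivative at $s=0$ is $\xi_\tau$.

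By \eqref{eq:psi}, $Q\leq c\,g\sum_ie^{\psi_i}$. For $s$ near $0$, $e^{\psi_i}(z^s_\tau)$ is bounded in $L^2$ by \eqref{eq:lyap2}, and $g(\partial_sz^s_\tau)$ is bounded in every $L^p$ by \eqref{eq:crude2}. Thus $Q(\partial_sz^s_\tau)$ is uniformly integrable and its expectation is continuous in $s$. Minkowski's inequality and \eqref{eq:decay} give
\begin{align*}
\limsup_{s\to0}\frac{W_Q(\delta_{z^s}\sP_\tau,\delta_{z^0}\sP_\tau)}{|s|}\leq\big(\E\,Q(\xi_\tau)\big)^{1/2}\leq e^{-\kappa\tau}Q(\xi_0)^{1/2}.
\end{align*}
The same bound holds at every point of the curve. Integrating it and minimizing over curves, we obtain $W_Q(\delta_z\sP_\tau,\delta_{z'}\sP_\tau)\leq e^{-\kappa\tau}d_Q(z,z')$. This extends to arbitrary $\mu,\nu$ by convexity of the transport cost \cite[Theorem 4.8]{VilOT}. In the original units, $\kappa\tau=\lambda t$.
\end{proof}

\subsection{Consequences and Special Cases}

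\begin{corollary}\label{cor:equil}
In Theorem \ref{thm:main}, suppose that $\lambda>0$ and that either $M$ is closed or case (b) holds. Then there is a unique invariant probability measure $\pi$. For every $z\in TM$ there is $c(z)<\infty$ such that $W_Q(\delta_z\sP_t,\pi)\leq c(z)e^{-\lambda t}$.
\end{corollary}
\begin{proof}
In case (b), let $\pi$ be the Gibbs measure, with density proportional to $e^{-U-|v|^2/2}$, and let $o$ be a minimum point of $U$. Otherwise let $o$ be any point, and obtain $\pi$ from the Krylov--Bogolyubov theorem. By \eqref{eq:duhamel}, its velocity is then a standard Gaussian plus a bounded vector.

Join $z=(x,v)$ to $(o,0)$ by first shrinking $v$ to zero and then following a minimizing geodesic. By Lemma \ref{lem:geom}, $U\leq U(x)+c$ along this geodesic and $d(o,x)^2\leq c(1+U(x))$. So \eqref{eq:compare} gives $d_Q(z,(o,0))^2\leq ce^{U/2+|v|^2/4}$, which is $\pi$-integrable. Theorem \ref{thm:main} now gives the convergence, and uniqueness follows from it.
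\end{proof}

The next result is a kinetic version of the theorem of von Renesse and Sturm \cite{vRS}. Let $\nu^x_t$ be the law of $x_t$ when the particle starts from rest at $x$, and let $W_2$ be the usual Wasserstein distance on $M$.

\begin{corollary}\label{cor:converse}
Let $M$ be closed, $F$ smooth and $K\in\R$. The following are equivalent.
\begin{enumerate}
\item $\Ric-\nabla F\geq K$.
\item There are $c_\gamma\to1$ and $K_\gamma\to K$, as $\gamma\to\infty$, such that for all large $\gamma$,
\begin{align*}
W_2(\nu^x_t,\nu^{x'}_t)\leq c_\gamma e^{-K_\gamma t/\gamma}d(x,x')\qquad\text{for all $x,x'\in M$ and $t\geq0$.}
\end{align*}
\end{enumerate}
\end{corollary}
\begin{proof}
Assume (1), and choose $\Lambda\geq|K|$ so that case (a) holds. For a curve in the zero section, $P_0=0$. Then \eqref{eq:compare} and \eqref{eq:decay} give $\|Y_\tau\|_2\leq(1+C\sqrt\eps)e^{-\kappa\tau}|J_0|$. Since $\dot J=Y-J$,
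\begin{align*}
\|J_\tau\|_2\leq e^{-\tau}|J_0|+\int_0^\tau e^{r-\tau}\|Y_r\|_2\,dr\leq\frac{1+C\sqrt\eps}{1-|\kappa|}\,e^{-\kappa\tau}|J_0| .
\end{align*}
Step 3 above, applied to the positions, gives (2).

For the converse, let $f(\tau,x)$ solve $\partial_\tau f+\eps^2(\Delta+F)f=0$ with a fixed smooth terminal value at a time of order $\eps^{-2}$. Then
\begin{align*}
(\partial_\tau+\cL)\Big(f+\eps\,df(v)+\frac{\eps^2}{2}\nabla^2f(v,v)\Big)=O\big(\eps^3(1+|v|^3)\big).
\end{align*}
The moments of $v$ are bounded by \eqref{eq:duhamel}. Hence $\nu^x_{\gamma t}$ converges weakly to the law $\bar\nu^x_t$ of the diffusion generated by $\Delta+F$. So (2) implies $W_2(\bar\nu^x_t,\bar\nu^{x'}_t)\leq e^{-Kt}d(x,x')$ for all $x,x',t$. This is equivalent to (1) by \cite[Section 2.3]{Wang}.
\end{proof}

Two examples illustrate the uniformity of the constants. First, let $F=0$, $|\sec|\leq1$ and $\Ric\geq\rho n$ with $\rho>0$. Then $\Lambda=n$, and the choice $\gamma=C\rho^{-2}\sqrt n$ gives $\lambda\geq\rho^3\sqrt n/(2C)$. For fixed $\rho$, the relaxation time is therefore at most a constant times the time needed to travel unit distance at thermal speed. Negative sectional curvatures are allowed.

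Second, consider $SU(N)$ lattice gauge theory on a periodic $d$-dimensional lattice, with 't~Hooft coupling $|\beta|<1/(16(d-1))$. Shen, Zhu and Zhu \cite{SZZ} verified Assumption \ref{assump}(3) with $K>0$ independent of the volume. The other conditions hold with $\Lambda$ independent of the volume, since the interaction is local. Thus the kinetic dynamics contracts with a friction threshold and a rate that are both independent of the volume.

\section{Extension to Arbitrary Friction}
On a closed manifold, Lemma \ref{lem:ibp} and Harris's theorem give an estimate with no condition on $\gamma$ or on the sign of $K$. The strategy follows \cite{HM,HMS}, and the rate is no longer sharp. Let $|\xi|$ be the Sasaki norm on $TM$. Let $d_*$ be the length distance of $e^{|v|}|\xi|$, and $W_*$ the associated $1$-Wasserstein distance.

\begin{theorem}\label{thm:all}
Let $M$ be closed, with $|I|=1$, and let conditions (1), (2) and (4a) of Assumption \ref{assump} hold. For every $\gamma>0$ there are $c_1,c_2>0$, depending only on $n$, $\Lambda$, $\gamma$ and an upper bound for the diameter, such that
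\begin{align*}
W_*(\mu\sP_t,\nu\sP_t)+\|\mu\sP_t-\nu\sP_t\|_{TV}\leq c_1e^{-c_2t}\,W_*(\mu,\nu),\qquad t\geq1/\gamma .
\end{align*}
\end{theorem}
\begin{proof}
Constants here depend only on the quantities listed. It suffices to treat Dirac masses. Put $\|\mu\|_*=\int e^{|v|}d|\mu|$. By \eqref{eq:duhamel},
\begin{align}\label{eq:exp}
\|e^{|v_\tau|}\|_2\leq c\exp(e^{-\tau}|v_0|),\qquad\|v_\tau\|_4\leq c(1+|v_0|).
\end{align}

\emph{Nearby points.} Given $\xi$, let $J$ be the cubic polynomial with $(J_0,\dot J_0)=\xi$ and $J_1=\dot J_1=0$. Then $|k|\leq c(1+|v|^2)|\xi|$. For $f\in C_c^\infty(TM)$ the left side in Lemma \ref{lem:ibp} vanishes at $\tau=1$. If $|f|\leq e^{|v|}$, then \eqref{eq:exp} and the Cauchy--Schwarz inequality give $|d(\sP_1f)(\xi)|\leq c_0e^{|v_0|}|\xi|$. Therefore
\begin{align}\label{eq:smooth}
\|\delta_z\sP_1-\delta_{z'}\sP_1\|_*\leq c_0\,d_*(z,z').
\end{align}

\emph{Distant points.} Fix $o\in M$ and $r_0>0$, and let $|v_0|\leq r_0$; constants may now depend on $r_0$. Put $\bar v_\tau=(1-\tau)v_0$ on $[0,1]$ and $\bar v_\tau=6(\tau-1)(2-\tau)\ell$ on $[1,2]$. The curve with frame velocity $\eps\bar v$ consists of two geodesic segments. We choose $\ell$, with $\eps|\ell|\leq\operatorname{diam}M$, so that it ends at $o$.

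Suppose that $\sup_{[0,2]}|v-\bar v|\leq\delta\leq1$. Interpolating linearly between $\bar v$ and $v$, and using the first line of \eqref{eq:var}, we find $d_*(z_2,(o,0))\leq c\delta$. Fix $\delta$ with $c\delta\leq1/(2c_0)$. Until it leaves the $\delta$-ball, $v-\bar v$ is $\sqrt2B$ plus a bounded drift. By Girsanov's theorem the event above has probability at least some $p>0$, uniformly in the starting point. Applying \eqref{eq:smooth} at time $2$, we see that $|\delta_z\sP_3-\delta_{z'}\sP_3|$ has total mass at most $2-p$ whenever $|v|,|v'|\leq r_0$.

\emph{Conclusion.} By \eqref{eq:exp}, $\sP_3e^{|v|}\leq\frac12e^{|v|}+c$. Harris's theorem \cite[Theorem 1.5]{HMS} states that such a drift condition, together with the preceding bound on a sufficiently large sublevel set, implies $\|(\mu-\nu)\sP_3^l\|_*\leq c'\vartheta^l\|\mu-\nu\|_*$ for all $l$. Here $c'$ and $\vartheta<1$ depend only on $c$ and $p$. By \eqref{eq:exp}, the operators $\sP_\tau$ are uniformly bounded for $\|\cdot\|_*$. Finally $d_*(z,(o,0))\leq ce^{|v|}$, so $\|\cdot\|_*$ controls both terms on the left in the theorem. Combining these facts with \eqref{eq:smooth} completes the proof.
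\end{proof}

\section{Extension to Mean-Field Interactions}
Let $M$ be closed, of dimension $n$, and let $\Gamma(x,x')\in T_xM$ be a smooth interaction force. It may include an external force and need not be a gradient. The Vlasov--Fokker--Planck equation describes the law $f_t$ of the solution of \eqref{eq:langevin} with the force
\begin{align*}
\int\Gamma(x,x')\,f_t(dx',dv').
\end{align*}
Since $\Gamma$ is bounded, Girsanov's theorem and Picard iteration in total variation give a unique solution in law for each $f_0$. The corresponding particle system is \eqref{eq:langevin} on $M^N$ with $F_i=N^{-1}\sum_j\Gamma(x_i,x_j)$. Start it from $f_0^{\otimes N}$, and let $f^{N,l}_t$ be the law of $l$ particles.

Choose $\Lambda$ such that $|\sec|\leq\Lambda/n$, $|\Gamma|^2\leq n\Lambda$ and $\|\nabla_x\Gamma\|,\|\nabla_{x'}\Gamma\|\leq\Lambda/2$. In this section $W_p$ refers to the Sasaki metric. For Euclidean counterparts of the next theorem, see \cite{BGM,GLM}.

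\begin{theorem}\label{thm:mf}
Suppose that the vector field $\hat\Gamma(x,x')=(\Gamma(x,x'),\Gamma(x',x))$ satisfies $\Ric-\nabla\hat\Gamma\geq K>0$ on $M\times M$. Let $\gamma$ satisfy \eqref{eq:threshold} and let $\lambda$ be as in \eqref{eq:main}. Then there is a unique stationary solution $f_\infty$. If $\int e^{|v|^2/4}df_0<\infty$, there is $c<\infty$ such that for all $t\geq0$ and $l\leq N$,
\begin{align*}
W_2(f_t,f_\infty)\leq ce^{-\lambda t},\qquad W_2(f^{N,l}_t,f_t^{\otimes l})\leq c\sqrt{l/N}.
\end{align*}
\end{theorem}
\begin{proof}
Here $c$ is independent of $N$ and of time, while $c_N$ may depend on $N$. On $M^N$,
\begin{align*}
\ip{(\Ric-\nabla F)X}{X}=\frac1{2N}\sum_{i,j}\ip{(\Ric-\nabla\hat\Gamma)(X_i,X_j)}{(X_i,X_j)}\geq K|X|^2 .
\end{align*}
So case (a) of Assumption \ref{assump} holds for every $N$, with $b_{ij}=(\delta_{ij}+1/N)/2$. Let $Q$ be the metric of Theorem \ref{thm:main}. Any force with $|F_i|^2\leq n$ gives $\cL e^{|v_i|^2/4}\leq c-e^{|v_i|^2/4}$. Hence $\E e^{|v_i|^2/4}\leq c$ and $\|w_j\|_2\leq c$ for all the processes below.

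Put $\mu_\tau=f_\tau^{\otimes N}$, and let $Z_i(\tau,x)=\int\Gamma(x_i,x')\,df_\tau-F_i(x)$ be the difference of the two forces. Under $\mu_\tau$ the particles are independent, so $\|Z_i\|_4\leq cN^{-1/2}$. Start from $\mu_\tau$ and evolve for a time $\delta\leq1$ with the force $F+sZ$, using the same noise for all $s\in[0,1]$. This gives a random curve whose endpoints have laws $\mu_\tau\sP_\delta$ and $\mu_{\tau+\delta}$.

The derivative in $s$ solves \eqref{eq:var} for the force $F+sZ$, with zero initial data and with $\sqrt2\,d\beta'$ replaced by $\eps Z\,d\tau$. The field $Z$ is Lipschitz in space and time. Gronwall's inequality therefore gives, at the end of the step,
\begin{align*}
J=O(\delta^2),\qquad P=\eps^2\delta\,Z(\tau,x_\tau)+O(\delta^2).
\end{align*}
The errors are at most $c_N\delta^2$ in $L^4$, uniformly in $s$ and $\tau$, because the velocities have Gaussian tails. By \eqref{eq:compare} and the Cauchy--Schwarz inequality,
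\begin{align*}
\E\,Q(J,P)\leq c\delta^2\sum_j\|Z_j\|_4^2+c_N\delta^4\leq c\delta^2+c_N\delta^4 .
\end{align*}
Thus $W_Q(\mu_{\tau+\delta},\mu_\tau\sP_\delta)\leq c\delta+c_N\delta^2$. By Theorem \ref{thm:main}, the accumulated error after any number of steps is at most $(c\delta+c_N\delta^2)/(1-e^{-\kappa\delta})$. Letting $\delta\to0$, we obtain
\begin{align}\label{eq:chaos}
\sup_{\tau\geq0}W_Q(f_\tau^{\otimes N},f_0^{\otimes N}\sP_\tau)\leq c .
\end{align}
The metric $Q$ dominates a fixed multiple of the Sasaki metric. Symmetrizing an optimal coupling over the particles gives the second estimate of the theorem.

Now let $\tilde f$ be another solution with the same moment condition. Take $N$ independent copies of a $W_4$-optimal coupling of $f_0$ and $\tilde f_0$, and join each pair by a minimizing Sasaki geodesic. Along such a geodesic $D_s^2v=0$, so $|v|$ is largest at an endpoint. By \eqref{eq:compare} and the Cauchy--Schwarz inequality,
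\begin{align*}
W_Q(f_0^{\otimes N},\tilde f_0^{\otimes N})\leq c\sqrt N\,W_4(f_0,\tilde f_0).
\end{align*}
Combine this with Theorem \ref{thm:main} and \eqref{eq:chaos}, divide by $\sqrt N$, and let $N\to\infty$. Since $W_2^2$ is additive over products,
\begin{align}\label{eq:stab}
W_2(f_\tau,\tilde f_\tau)\leq ce^{-\kappa\tau}\,W_4(f_0,\tilde f_0),
\end{align}
where $c$ depends on the initial laws only through a bound on their exponential moments.

Taking $\tilde f_0=f_r$ with $r\geq0$ shows that $f_\tau$ converges in $W_2$ to a limit $f_\infty$, at the stated rate. By the moment bound it also converges in $W_4$. Applying \eqref{eq:stab} to $f_r$ and $f_\infty$ and letting $r\to\infty$ shows that $f_\infty$ is stationary. By \eqref{eq:duhamel} every stationary solution satisfies the moment condition, so \eqref{eq:stab} also gives uniqueness.
\end{proof}

\section{Discussion}
At large friction, the Bakry--\'Emery tensor governs Wasserstein contraction for the kinetic equation just as it does for the overdamped one. The sectional curvature enters only through the friction threshold and the lower-order error in the rate.

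Two quantitative questions remain. First, we do not claim that the threshold \eqref{eq:threshold} or the error $\sqrt\eps$ is optimal. In flat space, $\gamma\geq2\sqrt\Lambda$ suffices for gradient forces, and Section \ref{sec:outline} suggests an error of order $\eps^2$ on symmetric spaces. Second, the rate in Theorem \ref{thm:all} is qualitative. It would be interesting to have a reflection coupling with the correct dependence on $\gamma$ and the diameter, as in \cite{EGZ}. We have also not treated the mean-field equation in the presence of phase transitions, which the hypothesis of Theorem \ref{thm:mf} excludes.

\appendix
\section{Consequences of the Assumptions}

\begin{lemma}\label{lem:geom}
Let Assumption \ref{assump} hold with $\Lambda=1$. Then
\begin{align*}
\|R_i(\cdot,X)X\|\leq\frac{|X|^2}{n},\qquad\|R_i(X,Y)\|\leq\frac{2|X||Y|}{n},\qquad\|\Ric\|\leq1,\qquad\|\nabla F\|\leq1 .
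\end{align*}
In particular $K\leq2$, and one may assume $K\geq-2$. In case (b), $V$ attains its minimum at some point $o$. Along every unit-speed minimizing geodesic from $o$ we have $\partial_rU\geq Kr-4\sqrt n$, and
\begin{align*}
K^2U-16n\leq|\nabla U|^2\leq2U .
\end{align*}
\end{lemma}
\begin{proof}
The first and third bounds follow directly from the bound on the sectional curvature. The second is Berger's estimate, which holds with the constant $4/3$. The fourth is Schur's test.

For case (b) we use the standard second variation argument, as in \cite{CZ}. On a unit-speed minimizing geodesic of length $r$, the Ricci curvature in the tangent direction satisfies $\int f^2\Ric\leq(n-1)\int(f')^2$ for every Lipschitz $f$ that vanishes at the endpoints. Take $f(s)=\min\{1,s/\sqrt n,(r-s)/\sqrt n\}$. Since $\|\Ric\|\leq1$, this gives $\int_0^r\Ric\leq4\sqrt n$. Integrating Assumption \ref{assump}(3), we find
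\begin{align*}
\partial_rV(r)-\partial_rV(0)\geq Kr-4\sqrt n .
\end{align*}
So $V$ tends to infinity at infinity and has a minimum point $o$, and the bound on $\partial_rU$ follows. With $r=d(o,x)$ we have $U\leq r^2/2$ and $Kr\leq|\nabla U|+4\sqrt n$, which give the lower bound on $|\nabla U|^2$. The upper bound follows from $0\leq U(\exp_x(-\nabla U))\leq U(x)-|\nabla U(x)|^2/2$.
\end{proof}

\end{document}
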